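\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\KP}{\mathbf{KP}}
\newcommand{\KPP}{\mathbf{KP}(\mathcal P)}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\ReE}{\mathbf{Rein}^{\mathcal E}}
\newcommand{\ReP}{\mathbf{Rein}^{\mathcal P}}
\newcommand{\DP}{\Delta_0^{\mathcal P}}
\newcommand{\DE}{\Delta_0^{\mathcal E}}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathfrak W}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\real}{\mathrel{\mathbf r}}
\newcommand{\tv}[1]{[\![#1]\!]}

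\begin{document}

\title{The strength of critical and Reinhardt sets\\ over Constructive Zermelo-Fraenkel set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large set axioms usually add little to the strength of constructive Zermelo-Fraenkel set theory, $\CZF$. Jeon and Matthews discovered that elementary embeddings are an exception, but their lower bounds lie far beneath the corresponding classical axioms: below $0^\sharp$ for a critical set, and below $I_3$ for a Reinhardt set. Here it is shown that a critical set yields the strength of a measurable cardinal, and a Reinhardt set that of a Reinhardt embedding, both taken over classical Power Kripke-Platek set theory. In particular, $\CZF$ with a Reinhardt set proves the consistency of Zermelo set theory with non-trivial elementary embeddings of $V_{\lambda+n}$ into itself for all $n$. When elementarity is required for bounded formulae only, the bounds are exact.

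The proof adapts the relativised analysis of Cook and Rathjen, in which the power set operation is left unanalysed and the level of a term is declared by a hypothesis. It confines each classical proof to a set-sized part of the cumulative hierarchy. The embedding then supplies enough truth values to simulate that part by exponentiation.
\end{abstract}

\section{Introduction}

In consistency strength, Aczel's theory $\CZF$ is on a par with Kripke-Platek set theory, $\KP$. Adding inaccessible or Mahlo sets leaves it well below second order arithmetic. This is in contrast to intuitionistic $\ZF$, where Friedman and \v S\v cedrov \cite{FS} showed that large sets are exactly as strong as the corresponding large cardinals. The weakness of $\CZF$ depends on its having exponentiation in place of power set. With the power set axiom it reaches the strength of Power Kripke-Platek set theory, $\KPP$ \cite{RaCC}.

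Elementary embeddings over $\CZF$ were investigated by Ziegler \cite{Zi}, and their strength by Jeon and Matthews \cite{JM}. A \emph{critical set} is the constructive counterpart of the critical point of an embedding $j:V\to M$, and a \emph{Reinhardt set} is the case $M=V$. It is proved in \cite{JM} that a critical set gives the consistency of $\ZFC$ with Corazza's basic theory of elementary embeddings \cite{Co}, and that a Reinhardt set gives the consistency of $\ZF$ with the Wholeness Axiom. The first of these theories is weaker than $0^\sharp$, and the second is weaker than $I_3$. With full Separation added, Jeon \cite{Je21} obtained $\ZF$ without power set together with a cofinal embedding, a theory that is consistent relative to $I_0$ \cite{Je24}. The evident upper bounds are a measurable cardinal and a Reinhardt cardinal. These results leave open whether the constructive axioms have anything like the strength of their classical counterparts. We shall show that they do.

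\subsection{Embedding axioms with exponentiation and power set}

We follow the notation of \cite{CR}. In a $\Delta_0$-formula all quantifiers are of the form $Qx\in a$. A $\DE$-formula may also contain quantifiers $Qf\in{}^ab$, and a $\DP$-formula may also contain quantifiers $Qx\subseteq a$. The language $\mathcal L_j$ extends that of set theory by a unary function symbol $j$ and a constant $K$. We write $\Delta_0(j)$ and $\DP(j)$ for the classes in which terms of $\mathcal L_j$ are allowed, both in atomic formulae and as bounds. Zermelo set theory is denoted by $\ZZ$.

\begin{definition}
$\CZF_j$ has the axioms of $\CZF$, namely Extensionality, Pair, Union, Infinity, Bounded Separation, Strong Collection, Subset Collection and Set Induction, with all schemata extended to $\mathcal L_j$. The classical theory $\KPP_j$ has Extensionality, Pair, Union, Infinity, Powerset, $\DP(j)$-Separation, $\DP(j)$-Collection, and Set Induction for all formulae of $\mathcal L_j$.
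\end{definition}

\begin{definition}
$\Crit$ consists of the statements that $K$ is transitive, $K\in j(K)$ and $(\forall x\in K)\,j(x)=x$, together with the schema
\[\tag{$*$} A(x_1,\dots,x_n)\leftrightarrow A(j(x_1),\dots,j(x_n))\]
for $\Delta_0$-formulae $A$. Extending $(*)$ to $\DE$-formulae gives $\ReE$, and extending it to $\DP$-formulae gives $\ReP$. The formulae $A$ contain neither $j$ nor $K$.
\end{definition}

The theory of a critical set in \cite{JM} has in addition a predicate for a transitive class $M$. It requires $j:V\to M$ to be elementary for all formulae and $K$ to be inaccessible. Hence it contains $\CZF_j+\Crit$. Likewise the theory of a Reinhardt set contains $\CZF_j+\ReE$. Over $\ZF$ nothing is lost by restricting $(*)$, because cofinal $\Delta_0$-elementary embeddings are fully elementary by Gaifman's theorem.

\begin{theorem}\label{main}
The following theories prove the same $\Pi^0_1$-sentences. In particular they are equiconsistent.
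\begin{enumerate}
\item[(i)] $\CZF_j+\Crit$.
\item[(ii)] $\CZF_j+\Crit$ with Powerset, excluded middle for $\DP(j)$-formulae, and the axiom that $K$ is inaccessible.
\item[(iii)] $\KPP_j+\Crit$.
\end{enumerate}
The same holds with $\Crit$ replaced by $\ReE$ in (i) and (ii) and by $\ReP$ in (iii).
\end{theorem}

Thus a single embedding removes the difference in strength between exponentiation and power set. The consequences for critical and Reinhardt sets are drawn in Section 5. For the unrestricted elementarity schema we obtain the same lower bounds, but we do not prove that they are exact; see Remark \ref{open}.

\subsection{Outline of the paper}

The lower bounds of \cite{JM} are obtained inside $\bigcup_n j^n(K)$, which satisfies the power set axiom. A measure on the critical point lives one step beyond what that argument captures, and the restriction of a Reinhardt embedding to $V_{\lambda+2}$ lies wholly outside it. In the rest of the universe only exponentiation is available, and it is not preserved by the double negation interpretation (cf.\ \cite{Je21}).

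We take two ideas from Cook and Rathjen \cite{CR}, whose work builds on \cite{RaRel}. The first is that Collection can be removed from a proof without analysing the power set operation, at the price of a bound on the number of its iterations. The second is that when the level of a term cannot be read off from its syntax, it can be carried along as a hypothesis. Our terms $j(t)$ are of this kind. Together these ideas attach to a proof in $\KPP_j$ an ordinal which does not depend on how power sets are interpreted. Only afterwards do we choose a set $B$ of truth values and simulate power sets below that ordinal by $B$-valued functions. The order matters, since a suitable $B$ is found for each ordinal separately.

The bounds cannot come from a fixed notation system, as they depend on $K$ and $j$. We therefore use the ordinals of $\CZF$ themselves, and replace collapsing by a forcing relation. This relation is modelled on Avigad's \cite{Av} (see also \cite{SZ}) and is a form of Buchholz's $\Omega$-rule \cite{Bu}. The treatment of equality is Friedman's \cite{Fr}. Our hierarchy is related to Ziegler's modified cumulative hierarchy \cite{Zi}, and reflection arguments using the sets fixed by $j$ occur in \cite{Zi,JM}.

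Section 2 contains the main work and deals with $\Crit$. Section 3 adds what is needed for Reinhardt embeddings. Section 4 proves the converse reductions by a variant of Rathjen's realizability with sets of witnesses \cite{RaEP}.

\section{The case of a critical point}

Throughout this section we argue in $\CZF_j+\Crit$. We use freely the basic constructions of \cite{AR}, in particular function spaces and definition by $\in$-recursion. An ordinal is a transitive set of transitive sets, and $\alpha+1$ is $\alpha\cup\{\alpha\}$. Ordinals need not be comparable, but every set of ordinals is a subset of an ordinal.

\subsection{Truth values and the embedding}

By $(*)$, $j$ preserves pairs, functions and their values, transitive sets, ordinals, and every other notion with a $\Delta_0$ definition. The rank function on a transitive set is the only solution of a $\Delta_0$ recursion equation, so $j(\mathrm{rank}(x))=\mathrm{rank}(j(x))$. Put $\kappa:=\mathrm{rank}(K)$. As $K$ is transitive, $\kappa=\{\mathrm{rank}(x)\mid x\in K\}$. Hence
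\[\kappa\in j(\kappa)\qquad\text{and}\qquad j(\xi)=\xi\ \text{ for all }\xi\in\kappa.\]

A \emph{truth value} is a subset of $1=\{0\}$. For a $\Delta_0(j)$-formula $A$ let $\tv A:=\{x\in1\mid A\}$. Call a set $X$ \emph{inert} if $j$ fixes $X$ and each member of $X$.

\begin{lemma}\label{inert}
\begin{enumerate}
\item[(i)] Every subset of an inert set is inert.
\item[(ii)] Every set of truth values is inert.
\item[(iii)] If $f$ is a function with inert domain whose values are fixed by $j$, then $j(f)=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $Y\subseteq X$ with $X$ inert, then $j(Y)\subseteq X$. For $x\in X$ we have $x\in Y$ iff $j(x)\in j(Y)$ iff $x\in j(Y)$.

(ii) The set $1$ is inert, so $j$ fixes all truth values by (i). If $B$ is a set of truth values then so is $j(B)$, and a truth value $q$ is in $B$ iff $q=j(q)\in j(B)$.

(iii) $j(f)$ has the same domain as $f$, and there $j(f)(x)=j(f(x))=f(x)$.
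\end{proof}

We do not assume that the truth values form a set. The next lemma is our substitute for that assumption.

\begin{lemma}[Closure]\label{closure}
Let $Q$ be a class function, definable in $\mathcal L_j$ with parameters, which takes sets of truth values to sets of truth values. Then there is a set $B$ of truth values with $Q(B)\subseteq B$.
\end{lemma}

\begin{proof}
Define functions $f$ and $g$ on $\kappa$ by recursion:
\[f(\xi):=\bigcup_{\eta\in\xi}g(\eta),\qquad g(\xi):=Q(f(\xi)).\]
Let $S:=\bigcup_{\xi\in\kappa}g(\xi)$. The statement
\[(\forall\xi\in\kappa)(\forall\eta\in\xi)\;g(\eta)\subseteq f(\xi)\]
is $\Delta_0$ in $f$, $g$ and $\kappa$. Apply $j$ to it and take $\xi=\kappa\in j(\kappa)$. For $\eta\in\kappa$, Lemma \ref{inert}(ii) gives $j(g)(\eta)=j(g(\eta))=g(\eta)$. Therefore $j(S)=S\subseteq j(f)(\kappa)$, and so
\[(\exists\xi\in j(\kappa))\;j(S)\subseteq j(f)(\xi).\]
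By $(*)$ there is $\xi\in\kappa$ with $S\subseteq f(\xi)$. For $B:=f(\xi)$ we get $Q(B)=g(\xi)\subseteq S\subseteq B$.
\end{proof}

Note that $(*)$ was never applied to the definition of $Q$. This is why $Q$ may involve $j$.

\subsection{Classical stages of an exponentiation hierarchy}

\begin{definition}
Define, by recursion,
\begin{align*}
x\approx y&\;:\Longleftrightarrow\;(\forall u\in x)\neg\neg(\exists v\in y)\,u\approx v\;\wedge\;(\forall v\in y)\neg\neg(\exists u\in x)\,u\approx v,\\
x\eps y&\;:\Longleftrightarrow\;\neg\neg(\exists v\in y)\,x\approx v.
\end{align*}
\end{definition}

Both relations are stable, that is, implied by their double negations. By Set Induction $\approx$ is an equivalence relation, and $\eps$ respects it. For a transitive set $T$ the restriction $E_T$ of $\approx$ to $T$ is a set, and it is the only relation on $T$ satisfying the displayed $\Delta_0$ equation. Thus $j(E_T)=E_{j(T)}$. It follows that $j$ preserves and reflects both $\approx$ and $\eps$.

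\begin{definition}
For a set $B$ of truth values and an ordinal $\alpha$ put
\[P_B(X):=\{y\subseteq X\mid(\forall x\in X)\,\tv{x\in y}\in B\},\qquad W^B_\alpha:=\bigcup_{\beta\in\alpha}P_B(W^B_\beta).\]
\end{definition}

$P_B(X)$ is a set, being the image of ${}^XB$ under $f\mapsto\{x\in X\mid 0\in f(x)\}$. We usually omit the superscript $B$. If $\beta\subseteq\alpha$ then $W_\beta\subseteq W_\alpha$, so each $W_\alpha$ is transitive. If $1\in B$ and $\beta\in\alpha$, then $W_\beta\in W_\alpha$.

Let $\mathcal L_\infty$ be the language with the relations $\in$ and $=$, the function symbol $j$, and a constant $\V_\alpha$ for each ordinal $\alpha$. Free variables $a_0,a_1,\dots$ are kept apart from bound ones. The logical symbols are $\bot,\wedge,\to,\forall$, and $\neg,\vee,\exists$ are the classical abbreviations. A formula is \emph{bounded} if each of its quantifiers has the form $\forall x(x\in t\to\cdots)$ or $\forall x(x\subseteq t\to\cdots)$, with $x$ not in $t$. We regard the formulae of $\KPP_j$ as written with these symbols, and we read $K$ as $\V_\kappa$.

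For an ordinal $\gamma$ and a set $B$ of truth values, let
\[D:=\bigcup_{n\in\omega}j^n(W_\gamma^B),\qquad \W(\gamma,B):=(D,\eps,\approx,j\restriction D).\]
The set $D$ is transitive and closed under $j$. Satisfaction in this set structure is defined by the usual recursion on formulae, with $\in$ and $=$ interpreted by $\eps$ and $\approx$. Every formula receives a stable meaning, and $\approx$ is a congruence. Hence classical logic with equality is sound for $\W(\gamma,B)$.

\begin{definition}
$\W=\W(\gamma,B)$ is a \emph{stage} of height $\gamma$ if $1\in B$ and $\tv{\W\models A[s]}\in B$ for every formula $A$ without constants and every assignment $s:\omega\to D$. In a stage, $\V_\alpha$ is interpreted by $W_\alpha$ for $\alpha\in\gamma$.
\end{definition}

\begin{lemma}\label{exist}
For every ordinal $\gamma$ there is a stage of height $\gamma$.
\end{lemma}

\begin{proof}
Let $Q(B)$ consist of $1$ and all the truth values $\tv{\W(\gamma,B)\models A[s]}$. It is a set by Exponentiation and Replacement. Apply Lemma \ref{closure}.
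\end{proof}

\begin{lemma}\label{levels}
Let $\W$ be a stage of height $\gamma$, and let $\alpha\in\gamma$.
\begin{enumerate}
\item[(i)] $\W$ satisfies Extensionality.
\item[(ii)] Let $\beta\in\alpha$ and let $A$ be a formula with parameters from $D$. Then
$\W\models(\exists y\in\V_\alpha)\forall u\,(u\in y\leftrightarrow u\in\V_\beta\wedge A(u))$.
\item[(iii)] For $x\in D$, $\W\models x\in\V_\alpha$ iff $\neg\neg(\exists\beta\in\alpha)\;\W\models x\subseteq\V_\beta$.
\item[(iv)] In $\W$, $\V_\alpha$ is transitive and contains all subsets of its members.
\item[(v)] If $j(\alpha)\in\gamma$, then $\W\models j(\V_\alpha)\subseteq\V_{j(\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from the definition of $\approx$ and the transitivity of $D$.

(ii) The set $y:=\{u\in W_\beta\mid\W\models A(u)\}$ belongs to $P_B(W_\beta)\subseteq W_\alpha$, because $\W$ is a stage. By congruence and stability, $u\eps y$ iff $u\eps W_\beta$ and $\W\models A(u)$.

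(iii) Each member of $W_\alpha$ is a subset of some $W_\beta$ with $\beta\in\alpha$, which gives one direction. For the other, suppose $\W\models x\subseteq\V_\beta$. Apply (ii) to the formula $u\in x$, and use (i) and stability.

(iv) follows from (iii), since $W_\beta\subseteq W_\alpha$ for $\beta\in\alpha$.

(v) Let $F(\beta):=W_\beta$ for $\beta\in\alpha+1$, and let $G:=j(F)$. By $(*)$, $G$ has domain $j(\alpha)+1\subseteq\gamma$, and for every $\beta$ in this domain
\[G(\beta)\subseteq G(j(\alpha))=j(W_\alpha)\subseteq D,\qquad(\forall y\in G(\beta))(\exists\eta\in\beta)\;y\subseteq G(\eta).\]
We show by induction on $\beta$ that $y\in G(\beta)$ implies $y\eps W_\beta$. Take $\eta\in\beta$ with $y\subseteq G(\eta)$. The induction hypothesis gives $\W\models y\subseteq\V_\eta$, and (iii) gives $y\eps W_\beta$. The case $\beta=j(\alpha)$ is the claim.
\end{proof}

\begin{lemma}\label{critstage}
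Every stage of height $\gamma$ with $\kappa\in\gamma$ satisfies $\Crit$.
\end{lemma}

\begin{proof}
By transitivity of $D$, congruence and stability, $\W\models(\forall u\in x)C(u)$ holds iff $\W\models C(u)$ for all actual members $u$ of $x$. Let $A$ be a $\Delta_0$-formula. It follows that there is a $\Delta_0$-formula $A'$ such that $\W\models A(\bar x)$ is equivalent to $A'(\bar x,E_T)$ whenever $T$ is a transitive set containing $\bar x$. Since $j(E_T)=E_{j(T)}$, the instance of $(*)$ for $A'$ shows that $\W$ satisfies the instance for $A$.

Put $F(\beta):=W_\beta$ and $G(\beta):=P_B(W_\beta)$ for $\beta\in\kappa$. We show by induction that $F(\beta)$ and $G(\beta)$ are inert. The ordinal $\beta$ is inert, so $j$ fixes $G\restriction\beta$ by the induction hypothesis and Lemma \ref{inert}(iii). Hence $W_\beta=\bigcup_{\eta\in\beta}G(\eta)$ is inert. By Lemma \ref{inert}(i), $j$ fixes every member of $G(\beta)$, and so $G(\beta)\subseteq j(G(\beta))$. For the reverse inclusion, observe that $Z\subseteq P_B(X)$ is a $\Delta_0$ property of $Z,B,X$, and that $j$ fixes $B$ and $W_\beta$.

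It follows that $j$ fixes every member of $W_\kappa$. Finally, for all $\beta\in\kappa$ we have
\[F(\beta)=\bigcup_{\eta\in\beta}G(\eta)\qquad\text{and}\qquad F(\beta)\in W_\kappa.\]
Apply $j$ and take $\beta=\kappa$. As $j(G)(\eta)=G(\eta)$ for $\eta\in\kappa$, we obtain $W_\kappa=j(F)(\kappa)\in j(W_\kappa)$.
\end{proof}

\subsection{An infinitary system with declared levels}

Stages need not satisfy Collection, and different stages need not agree about the subsets of a set. We now introduce a notion of refutation which refers to all stages at once. A statement holds \emph{eventually} if, for some $\alpha$, it holds in every stage whose height contains $\alpha$, under every assignment.

\begin{definition}
A \emph{condition} is a finite list of bounded formulae and of \emph{marked} expressions $\forall^*x\,\delta(x)$ with $\delta$ bounded. We write $q\le p$ if every entry of $p$ occurs in $q$. The formula $p^\alpha$ is the conjunction of the entries of $p$, with each $\forall^*x$ replaced by $\forall x\in\V_\alpha$.

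An ordinal $\alpha$ \emph{refutes} $p$ if it contains the indices of all constants in $p$, and $\neg p^\alpha$ holds under every assignment in every stage whose height contains $\alpha$. We write $\Inc(p)$ if some ordinal refutes $p$.
\end{definition}

If $\alpha$ refutes $p$ and $\alpha\in\alpha'$, then $\alpha'$ refutes $p$, because $W_\alpha\subseteq W_{\alpha'}$. Entries of the form $t\in\V_\alpha$ play the role of the level declarations of \cite{CR}.

Say that a set-indexed family $(\delta_i)_{i\in I}$ of bounded formulae \emph{covers} $p$ if the following holds eventually: whenever the unmarked entries of $p$ are satisfied, it is not the case that all the $\delta_i$ fail. The set $I$ may be empty.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(i)] (Weakening) If $\Inc(p)$ and $q\le p$, then $\Inc(q)$.
\item[(ii)] (Cut) If $(\delta_i)_{i\in I}$ covers $p$ and $\Inc(p,\delta_i)$ for all $i\in I$, then $\Inc(p)$.
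\item[(iii)] (Eigenvariable) If $\Inc(p,\,a\in\V_\alpha,\,\delta_1(a),\dots,\delta_k(a))$, where the variable $a$ occurs only as shown, then $\Inc(p,\,(\exists x\in\V_\alpha)(\delta_1(x)\wedge\dots\wedge\delta_k(x)))$.
\item[(iv)] (Boundedness) $\Inc(p,\forall^*x\,\delta(x))$ iff $\Inc(p,(\forall x\in\V_\alpha)\delta(x))$ for some $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), enlarge the refuting ordinal so that it contains the new indices.

For (ii), Strong Collection gives an ordinal $\alpha$ which contains a refuting ordinal for each $(p,\delta_i)$. We may assume that $\alpha$ also contains the indices in $p$ and the ordinal witnessing the covering. Then $\alpha$ refutes every $(p,\delta_i)$. In a stage whose height contains $\alpha$, an assignment satisfying $p^\alpha$ would therefore falsify all the $\delta_i$, contrary to the covering.

For (iii), vary the assignment at $a$. The same ordinal refutes both conditions.

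For (iv), if $\alpha$ refutes the first condition then $\alpha+1$ refutes the second. If $\alpha'$ refutes the second, then $\alpha\in\alpha'$, and so $\alpha'$ refutes the first.
\end{proof}

\begin{definition}
For each formula $A$ of $\KPP_j$ we define a formula $p\Vdash A$ of $\mathcal L_j$. Its free variables stand for the condition $p$ and for the $\mathcal L_\infty$-terms substituted into $A$.
\[\begin{array}{lcl}
p\Vdash\bot&:\Longleftrightarrow&\Inc(p),\\
p\Vdash A&:\Longleftrightarrow&\Inc(p,\neg A)\quad\text{if $A$ is $s\in t$ or $s=t$},\\
p\Vdash A\wedge C&:\Longleftrightarrow&p\Vdash A\text{ and }p\Vdash C,\\
p\Vdash A\to C&:\Longleftrightarrow&\text{every $q\le p$ that forces $A$ forces $C$},\\
p\Vdash\forall x\,A(x)&:\Longleftrightarrow&(p,\,t\in\V_\alpha)\Vdash A(t)\text{ for all terms $t$ and ordinals $\alpha$}.
\end{array}\]
We say that $p$ \emph{declares} $t$ if $p\Vdash t\in\V_\alpha$ for some $\alpha$.
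\end{definition}

Every condition declares every constant, since $\V_\alpha\in\V_{\alpha+1}$ holds eventually. If $p$ declares $t$ then it declares $j(t)$, by Lemmas \ref{levels}(v) and \ref{rules}(ii).

\begin{lemma}\label{force}
\begin{enumerate}
\item[(i)] If $p\Vdash A$ and $q\le p$, then $q\Vdash A$. If $\Inc(p)$, then $p\Vdash A$.
\item[(ii)] If $p\Vdash\neg\neg A$, then $p\Vdash A$.
\item[(iii)] If $(\delta_i)_{i\in I}$ covers $p$ and $(p,\delta_i)\Vdash A$ for all $i\in I$, then $p\Vdash A$. In particular, $\Inc(p,\neg\delta)$ and $(p,\delta)\Vdash A$ together imply $p\Vdash A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) is an immediate induction on $A$.

(ii) We use induction on $A$. Let $p\Vdash\neg\neg A$. The case $A\equiv\bot$ is clear. If $A$ is $s\in t$ or $s=t$, then $(p,\neg A)$ forces $\neg A$, because any $r\le(p,\neg A)$ with $\Inc(r,\neg A)$ satisfies $\Inc(r)$. Hence $\Inc(p,\neg A)$.

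Let $A\equiv\forall x\,C(x)$ and $q:=(p,\,t\in\V_\alpha)$. Any condition below $q$ which forces $A$ also forces $C(t)$, since it already contains the declaration. So any $r\le q$ forcing $\neg C(t)$ forces $\neg A$, and hence satisfies $\Inc(r)$. Thus $q\Vdash\neg\neg C(t)$, and the induction hypothesis applies. For $A\equiv C'\to C$, argue in the same way with any $q\le p$ that forces $C'$. Conjunctions are treated componentwise.

(iii) Let $r\le p$ force $\neg A$. Then $\Inc(r,\delta_i)$ for every $i$, so $\Inc(r)$ by Cut. Hence $p\Vdash\neg\neg A$, and (ii) applies. The last claim uses the cover $\delta,\neg\delta$.
\end{proof}

\begin{lemma}[Bounded formulae]\label{bounded}
Let $A$ be a $\DP(j)$-formula and suppose that $p$ declares $\bar t$. Then $p\Vdash A(\bar t)$ iff $\Inc(p,\neg A(\bar t))$.
\end{lemma}

\begin{proof}
We use induction on the length of $A$ and suppress $\bar t$. The cases of atomic formulae, $\bot$ and conjunction are immediate from the definition and Cut.

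Let $A\equiv C'\to C$. If $p\Vdash A$, then $(p,C')$ forces $C'$ by the induction hypothesis, so it forces $C$. Thus $\Inc(p,C',\neg C)$, and Cut gives $\Inc(p,\neg A)$. Conversely, assume $\Inc(p,\neg A)$ and let $q\le p$ force $C'$. Then $\Inc(q,\neg C')$. The pair $\neg C',\neg A$ covers $(q,\neg C)$, so $\Inc(q,\neg C)$, that is, $q\Vdash C$.

Let $A\equiv\forall x\,H(x)$, where $H(x)$ is $x\in s\to C(x)$ or $x\subseteq s\to C(x)$. If $\Inc(p,\neg A)$, then $\Inc(p,\,t\in\V_\alpha,\,\neg H(t))$ for all $t$ and $\alpha$, and the induction hypothesis gives $p\Vdash A$. Conversely, assume $p\Vdash A$. The term $s$ is declared, say $\Inc(p,\,s\notin\V_\alpha)$. For a fresh variable $a$ the induction hypothesis gives $\Inc(p,\,a\in\V_\alpha,\,\neg H(a))$. Therefore $\Inc(p,(\exists x\in\V_\alpha)\neg H(x))$. By Lemma \ref{levels}(iv), the formulae $s\notin\V_\alpha$ and $(\exists x\in\V_\alpha)\neg H(x)$ cover $(p,\neg A)$. Hence $\Inc(p,\neg A)$.
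\end{proof}

\subsection{Embedding $\KPP_j+\Crit$}

We call a sentence \emph{forced} if the empty condition forces it.

\begin{lemma}[Logic]\label{logic}
Suppose $A(\bar a)$ follows from the finite set $\Gamma(\bar a)$ in classical logic without equality. If $p$ declares $\bar t$ and forces all of $\Gamma(\bar t)$, then $p\Vdash A(\bar t)$.
\end{lemma}

\begin{proof}
We use induction on a natural deduction derivation. Variables which do not occur in the conclusion of an inference are replaced by $\V_0$. The propositional rules, including elimination of double negation, are covered by the definition and Lemma \ref{force}. For $\forall$-introduction, note that $(p,\,s\in\V_\alpha)$ declares $s$. In a $\forall$-elimination the instantiating term $s$ is built from $\bar t$ and constants by means of $j$. So $\Inc(p,\,s\notin\V_\alpha)$ for some $\alpha$. From $p\Vdash\forall x\,C(x)$ we have $(p,\,s\in\V_\alpha)\Vdash C(s)$, and Lemma \ref{force}(iii) removes the declaration.
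\end{proof}

\begin{lemma}\label{pi2}
Let $\delta(\bar x,y)$ be a $\DP(j)$-formula. Suppose that for every $\alpha$ there is a $\beta$ such that $(\forall\bar x\in\V_\alpha)(\exists y\in\V_\beta)\,\delta(\bar x,y)$ holds eventually. Then $\forall\bar x\,\exists y\,\delta(\bar x,y)$ is forced.
\end{lemma}

\begin{proof}
Let $p$ declare $\bar t$, and let $\alpha$ be the union of the declared levels. Choose $\beta$ for $\alpha$. By Cut, $\Inc(p,\neg(\exists y\in\V_\beta)\delta(\bar t,y))$. Lemma \ref{bounded} gives $p\Vdash(\exists y\in\V_\beta)\delta(\bar t,y)$, and Lemma \ref{logic} gives $p\Vdash\exists y\,\delta(\bar t,y)$.
\end{proof}

\begin{lemma}\label{basic}
The equality axioms, Extensionality, Pair, Union, Powerset, Infinity, $\DP(j)$-Separation and $\Crit$ are forced.
\end{lemma}

\begin{proof}
We apply Lemma \ref{pi2}. The equality axioms for atomic formulae, Extensionality and $\Crit$ are universal closures of bounded formulae. They hold eventually, by Lemmas \ref{levels}(i) and \ref{critstage}, so a dummy variable $y$ will do.

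As in \cite{CR}, Pair, Union and Powerset ask for a set containing, respectively, two given sets, the members of the members of a given set, and the subsets of a given set. For arguments in $\V_\alpha$ the witness $\V_\alpha\in\V_{\alpha+1}$ serves in all three cases, by Lemma \ref{levels}(iv). For Separation, Lemma \ref{levels}(ii) provides a witness in $\V_{\alpha+1}$.

Infinity asks for an inhabited set in which each member belongs to a member. The set $\V_\omega$ contains $\V_0$. If $y\subseteq\V_n$, then $y\in\V_{n+1}\in\V_\omega$. So $\V_\omega$ is a witness, by Lemma \ref{levels}(iii).
\end{proof}

\begin{lemma}\label{mark}
Let $\delta$ be a $\DP(j)$-formula whose parameters are declared by $q$. If $\forall^*y\,\delta(y)$ is an entry of $q$, then $q\Vdash\forall y\,\delta(y)$.
\end{lemma}

\begin{proof}
For any $t$ and $\beta$, the empty family covers $(q,\,t\in\V_\beta,\,\neg\delta(t),\,(\forall y\in\V_\beta)\delta(y))$. Cut, Boundedness and Weakening give $\Inc(q,\,t\in\V_\beta,\,\neg\delta(t))$. Now use Lemma \ref{bounded}.
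\end{proof}

\begin{lemma}[$\DP(j)$-Collection]\label{coll}
Every instance of $\DP(j)$-Collection is forced.
\end{lemma}

\begin{proof}
Let $p$ declare $s$ and the parameters of $\delta$, and assume
\[\tag{1}p\Vdash\forall x\,(x\in s\to\neg\forall y\,\neg\delta(x,y)).\]
Choose $\alpha$ with $\Inc(p,\,s\notin\V_\alpha)$ and a fresh variable $a$. Put
\[q:=(p,\;a\in\V_\alpha,\;a\in s,\;\forall^*y\,\neg\delta(a,y)).\]
By (1), $q\Vdash\neg\forall y\,\neg\delta(a,y)$. By Lemma \ref{mark}, $q\Vdash\forall y\,\neg\delta(a,y)$. Hence $\Inc(q)$. Boundedness yields an ordinal $\beta$ with
\[\tag{2}\Inc(p,\;a\in\V_\alpha,\;a\in s,\;(\forall y\in\V_\beta)\neg\delta(a,y)).\]
We eliminate $a$ from (2) by Lemma \ref{rules}(iii). Since $\V_\alpha$ is transitive and $\Inc(p,\,s\notin\V_\alpha)$, Cut then gives
\[\tag{3}\Inc(p,\;\neg(\forall x\in s)(\exists y\in\V_\beta)\delta(x,y)).\]
From (3) and Lemmas \ref{bounded} and \ref{logic} we obtain $p\Vdash\exists z(\forall x\in s)(\exists y\in z)\delta(x,y)$.
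\end{proof}

\begin{lemma}[Set Induction]\label{ind}
Every instance of Set Induction is forced.
\end{lemma}

\begin{proof}
Let $p$ declare the parameters of $A$ and force $\forall x\,[(\forall y\in x)A(y)\to A(x)]$. We prove by Set Induction on $\alpha$ that
\[(q,\,t\in\V_\alpha)\Vdash A(t)\qquad\text{for all $q\le p$ and all terms $t$.}\]
It suffices to show that $(q,\,t\in\V_\alpha)$ forces $(\forall y\in t)A(y)$. So let $r\le(q,\,t\in\V_\alpha)$ and $r\Vdash s\in t$. We need $r\Vdash A(s)$. The induction hypothesis gives
\[(r,\;s\in t,\;s\in\V_\beta)\Vdash A(s)\qquad\text{for all }\beta\in\alpha.\]
By Lemma \ref{levels}(iii), the family $(s\in\V_\beta)_{\beta\in\alpha}$ covers $(r,\,s\in t)$. Lemma \ref{force}(iii) gives $(r,\,s\in t)\Vdash A(s)$. As $\Inc(r,\,s\notin t)$, a second application gives $r\Vdash A(s)$.
\end{proof}

\subsection{A relativised analysis of $\KPP_j+\Crit$}

\begin{theorem}\label{bound}
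Let $\exists x\,\delta(x)$ be a sentence with $\delta$ in $\DP(j)$. If $\KPP_j+\Crit$ proves it, then $\CZF_j+\Crit$ proves that there is an ordinal $\alpha$ such that every stage whose height contains $\alpha$ satisfies $(\exists x\in\V_\alpha)\delta(x)$.
\end{theorem}

\begin{proof}
The given proof uses finitely many axioms. By Lemmas \ref{logic}, \ref{basic}, \ref{coll} and \ref{ind}, $\CZF_j+\Crit$ proves that $\neg\forall x\,\neg\delta(x)$ is forced. The condition with the single entry $\forall^*x\,\neg\delta(x)$ forces $\forall x\,\neg\delta(x)$, by Lemma \ref{mark}. So some $\alpha$ refutes it.
\end{proof}

\begin{corollary}\label{lower}
Every $\Pi^0_1$-sentence provable in $\KPP_j+\Crit$ is provable in $\CZF_j+\Crit$.
\end{corollary}

\begin{proof}
Let $\pi\equiv\forall n\,R(n)$ be such a sentence, with $R$ a bounded arithmetical formula. Let $\delta(x)$ be a $\Delta_0$-formula saying that $x$ is a structure which satisfies Robinson arithmetic and $\pi$. Then $\KPP_j+\Crit$ proves $\exists x\,\delta(x)$.

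Now argue in $\CZF_j+\Crit$. By Theorem \ref{bound} and Lemma \ref{exist}, some stage $\W$ satisfies $\exists x\,\delta(x)$. Suppose that $R(n)$ fails. By formalised $\Sigma^0_1$-completeness, Robinson arithmetic refutes $\pi$. Relativising this refutation and using the soundness of classical logic for $\W$, we get $\W\models\neg\exists x\,\delta(x)$, a contradiction. Since $R$ is decidable, $R(n)$ holds.
\end{proof}

\section{The case of a Reinhardt embedding}

Everything in Section 2 remains available in $\CZF_j+\ReE$. It remains to improve Lemma \ref{levels}(v) to an equality and to force the additional instances of $(*)$.

\begin{lemma}\label{eq}
$\CZF_j+\ReE$ proves $j(W^B_\alpha)=W^B_{j(\alpha)}$ for all ordinals $\alpha$ and all sets $B$ of truth values.
\end{lemma}

\begin{proof}
Let $F(\beta):=W_\beta$ for $\beta\in\alpha+1$. The statement
\[(\forall\beta\in\mathrm{dom}\,F)\;\;F(\beta)=\bigcup_{\eta\in\beta}P_B(F(\eta))\]
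is $\DE$ in $F$ and $B$. Indeed, the inclusion from left to right is $\Delta_0$, and the other inclusion says
\[(\forall\eta\in\beta)(\forall f\in{}^{F(\eta)}B)(\exists y\in F(\beta))\;\;y=\{x\in F(\eta)\mid0\in f(x)\}.\]
As $j(B)=B$, the function $j(F)$ satisfies the same recursion on $j(\alpha)+1$. By Set Induction $j(F)(\beta)=W_\beta$ throughout. Take $\beta=j(\alpha)$.
\end{proof}

\begin{theorem}\label{lowerR}
Theorem \ref{bound} and Corollary \ref{lower} hold with $\KPP_j+\ReP$ as the classical theory and $\CZF_j+\ReE$ as the constructive one.
\end{theorem}

\begin{proof}
Let $A(\bar x)$ be a $\DP$-formula. Let $A^z$ be the $\Delta_0$-formula obtained by restricting its subset quantifiers to $z$. Argue inside a stage whose height contains $\kappa$, $\alpha$ and $j(\alpha)$, and let $\bar x\in\V_\alpha$. Then
\[A(\bar x)\;\leftrightarrow\;A^{\V_\alpha}(\bar x)\;\leftrightarrow\;A^{j(\V_\alpha)}(j(\bar x))\;\leftrightarrow\;A^{\V_{j(\alpha)}}(j(\bar x))\;\leftrightarrow\;A(j(\bar x)).\]
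The outer equivalences come from Lemma \ref{levels}(iv), the second from Lemma \ref{critstage}, and the third from Lemma \ref{eq}. By Lemma \ref{pi2}, the instance of $(*)$ for $A$ is forced. The rest of the argument is unchanged.
\end{proof}

\section{The converse reductions}

In this section $T$ is either $\KPP_j+\Crit$ or $\KPP_j+\ReP$, and we argue in $T$. A $\Sigma$-formula is one built from $\DP(j)$-formulae by $\wedge$, $\vee$, bounded quantifiers and $\exists$. We may view $T$ as an extension of $\KP$ with primitive symbols for $j$ and the power set operation. So the usual theory of admissible structures \cite{Ba} applies. In particular $T$ proves $\Sigma$-Collection and $\Sigma$-recursion, the sets $V_\alpha$ exist, and there is a universal $\Sigma$-formula.

\subsection{The critical point}

Recall that a transitive set $I$ is \emph{regular} if, for every $a\in I$ and every $R\subseteq a\times I$ with domain $a$, there is $b\in I$ such that
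\[(\forall x\in a)(\exists y\in b)\,xRy\;\wedge\;(\forall y\in b)(\exists x\in a)\,xRy.\]
Let $\mathrm{In}(I)$ say that $I$ is regular, contains $\omega$, and is closed under pairs, unions and power sets. Closure under pairs makes the relations $R$ subsets of $I$, so $\mathrm{In}(I)$ can be written as a $\DP$-formula. Over $\CZF$ with Powerset it implies that $I$ is inaccessible: Bounded Separation and second order Subset Collection for $I$ follow from regularity and closure under power sets.

\begin{lemma}\label{inacc}
Let $\kappa:=\mathrm{rank}(K)$. Then $\mathrm{In}(V_\kappa)$ holds, $j$ fixes every member of $V_\kappa$, and $V_\kappa\in j(V_\kappa)$.
\end{lemma}

\begin{proof}
Classically $V_\alpha=W_\alpha^{\{0,1\}}$. The proof of Lemma \ref{critstage} therefore shows that $V_\beta$ is inert for $\beta<\kappa$, and it gives the last two claims. The ordinal $\kappa$ is the least one moved by $j$. Since $j$ fixes $0$ and $\omega$ and commutes with successor, $\kappa$ is a limit ordinal above $\omega$.

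Let $a\in V_\kappa$ and let $R\subseteq a\times V_\kappa$ have domain $a$. For $x\in a$ let $g(x)$ be the least rank of a $y$ with $xRy$. By Lemma \ref{inert}, $j(g)=g$. So $\beta:=\sup_{x\in a}(g(x)+1)$ is fixed by $j$. As $\beta\le\kappa$, we have $\beta<\kappa$. Take $b:=\{y\in V_\beta\mid(\exists x\in a)\,xRy\}$.
\end{proof}

Reinterpreting $K$ as $V_\kappa$, we may assume from now on that $T$ proves $\mathrm{In}(K)$.

\subsection{A realizability interpretation}

Fix a $\Sigma$-formula $U(n,z,x,y)$ such that every $\Sigma$-formula in $z,x,y$ is provably equivalent to $U(n,z,x,y)$ for some numeral $n$. Write $e\cdot x\leadsto y$ if $e=\langle n,z\rangle$ and $U(n,z,x,y)$. We call $y$ an \emph{output} of $e$ on $x$; there may be many. Every $\Sigma$-relation between $x$ and $y$ has a code $e$, obtained by pairing a numeral with the parameters.

\begin{definition}
For formulae of $\mathcal L_j$, now with all connectives primitive, define $e\real A$ as follows. The expression $ex\real A$ means that $e$ has an output on $x$ and that all such outputs realize $A$.
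\[\begin{array}{lcl}
e\real A&:\Longleftrightarrow&A\quad\text{for $A$ atomic or $\bot$},\\
e\real A_0\wedge A_1&:\Longleftrightarrow&e=\langle d_0,d_1\rangle\text{ with }d_0\real A_0\text{ and }d_1\real A_1,\\
e\real A_0\vee A_1&:\Longleftrightarrow&e=\langle i,d\rangle\text{ with }i\in\{0,1\}\text{ and }d\real A_i,\\
e\real A\to C&:\Longleftrightarrow&\forall d\,(d\real A\to ed\real C),\\
e\real\forall x\,A(x)&:\Longleftrightarrow&\forall x\;\,ex\real A(x),\\
e\real\exists x\,A(x)&:\Longleftrightarrow&e=\langle x,d\rangle\text{ with }d\real A(x).
\end{array}\]
A $\Sigma$-formula $\chi(e)$, possibly with parameters, \emph{computes} $A$ if it has a solution and all its solutions realize $A$.
\end{definition}

\begin{lemma}\label{rlogic}
If $A$ follows intuitionistically from $A_1,\dots,A_n$, with free variables $\bar x$, then some $\Sigma$-formula $\chi(\bar x,\bar d,e)$ computes $A$ whenever $d_i\real A_i$ for all $i$.
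\end{lemma}

\begin{proof}
We use induction on a natural deduction derivation. For the introduction of $\to$ or $\forall$, take the code of the relation supplied by the induction hypothesis. For $\to$-elimination with premises computed by $\chi_0$ and $\chi_1$, take $\exists u\exists v\,(\chi_0(u)\wedge\chi_1(v)\wedge u\cdot v\leadsto e)$. The rule of $\forall$-elimination is similar. The other rules use pairing, projection, distinction of cases and existential quantification over intermediate results. All of these preserve $\Sigma$-formulae. Since every solution is a realizer, no choice among solutions is needed.
\end{proof}

\begin{lemma}\label{rbounded}
For each $\DP(j)$-formula $\delta(\bar x)$ there is a $\Sigma$-formula $\chi_\delta(\bar x,e)$ which computes $\delta(\bar x)$ whenever $\delta(\bar x)$ is true. Conversely, if $\delta(\bar x)$ has a realizer then it is true.
\end{lemma}

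\begin{proof}
The two claims are proved together by induction on $\delta$. For atomic formulae take $e=0$, and for conjunctions take pairs. For a disjunction, the solutions are the pairs $\langle i,d\rangle$ such that the $i$th disjunct is true and $d$ solves its formula. For a bounded existential quantifier, they are the pairs $\langle x,d\rangle$ such that the matrix is true of $x$ and $d$ solves its formula.

For $\delta_0\to\delta_1$, take a code which ignores its input and outputs the solutions of $\chi_{\delta_1}$. This is correct, because an input realizing $\delta_0$ makes $\delta_0$ true, and hence $\delta_1$ true. For $\forall x\,H(x)$ with $H$ the guarded matrix, take a code whose outputs on $x$ are the solutions of $\chi_H(x,\cdot)$.

For the converse in the case of $\to$, a true antecedent has a realizer by the first claim. So the consequent has a realizer and is true. The remaining cases are immediate.
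\end{proof}

\begin{corollary}\label{rpi2}
Every theorem of $T$ of the form $\forall\bar x\,\exists y\,\delta(\bar x,y)$, with $\delta$ in $\DP(j)$, is realized.
\end{corollary}

\begin{proof}
On input $\bar x$, output all pairs $\langle y,d\rangle$ with $\delta(\bar x,y)\wedge\chi_\delta(\bar x,y,d)$.
\end{proof}

\begin{lemma}[Strong Collection]\label{rcoll}
Every instance of Strong Collection in $\mathcal L_j$ is realized.
\end{lemma}

\begin{proof}
Let $e\real\forall x\,(x\in a\to\exists y\,A(x,y))$. Consider the $\Sigma$-formula
\[\rho(x,y,d)\;:\equiv\;x\in a\wedge\exists u\,(e\cdot x\leadsto u\wedge u\cdot0\leadsto\langle y,d\rangle).\]
It has a solution for each $x\in a$, and it implies $d\real A(x,y)$. Call $C$ \emph{suitable} if it is a set of triples satisfying $\rho$ in which each $x\in a$ occurs as a first component. This is a $\Sigma$ property of $C$, $e$ and $a$. Suitable sets exist by $\Sigma$-Collection.

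Given a suitable $C$, let $b$ be the set of second components. Let $c_0$ be a code which, on $x$ followed by any further input, outputs the pairs $\langle y,\langle0,d\rangle\rangle$ with $\langle x,y,d\rangle\in C$. It realizes $(\forall x\in a)(\exists y\in b)A(x,y)$. Exchanging the roles of $x$ and $y$ gives a realizer $c_1$ of $(\forall y\in b)(\exists x\in a)A(x,y)$. The axiom is realized by a code whose outputs on $e$ are all the pairs $\langle b,\langle c_0,c_1\rangle\rangle$ arising in this way.
\end{proof}

\begin{lemma}[Set Induction]\label{rind}
Every instance of Set Induction in $\mathcal L_j$ is realized.
\end{lemma}

\begin{proof}
For a code $e$, let $e'$ be a code which, on $y$ followed by any further input, has the outputs of $e$ on $y$. Let $m$ be an index for the following $\Sigma$-formula in $z=\langle n,f\rangle$, $x$ and $w$:
\[\exists u\,(f\cdot x\leadsto u\;\wedge\;u\cdot\langle n,z\rangle'\leadsto w).\]
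Given $f\real\forall x\,[(\forall y\in x)A(y)\to A(x)]$, put $e:=\langle m,\langle m,f\rangle\rangle$. Then
\[e\cdot x\leadsto w\quad\text{iff}\quad\exists u\,(f\cdot x\leadsto u\wedge u\cdot e'\leadsto w).\]
If $ey\real A(y)$ for all $y\in x$, then $e'\real(\forall y\in x)A(y)$, and hence $ex\real A(x)$. Set Induction in $T$ gives $e\real\forall x\,A(x)$. The map $f\mapsto e$ has a code, and this code realizes the axiom.
\end{proof}

\begin{theorem}\label{upper}
Let $S$ be the theory (ii) of Theorem \ref{main} corresponding to $T$. Then $T$ proves each theorem of $S$ to be realized. In particular, every $\Pi^0_1$-theorem of $S$ is a theorem of $T$.
\end{theorem}

\begin{proof}
Corollary \ref{rpi2} takes care of the equality axioms, Extensionality, Pair, Union, Infinity, Powerset, Bounded Separation, excluded middle for $\DP(j)$-formulae, $\mathrm{In}(K)$ and the embedding axioms of $T$. Strong Collection and Set Induction are realized by Lemmas \ref{rcoll} and \ref{rind}. By Lemma \ref{rlogic} all intuitionistic consequences of these are realized. They include the inaccessibility of $K$. They also include Subset Collection, which follows from Powerset and Strong Collection.

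In the Reinhardt case they include $\ReE$ as well. To see this, let $A(\bar x)$ be a $\DE$-formula with $k$ function quantifiers, and let $X$ be a transitive set containing $\bar x$. All functions between members of a transitive set $Y$ lie in the transitive set $\mathcal P^3(Y)\supseteq Y$. So the function quantifiers of $A$ may be restricted to $Z:=\mathcal P^{3k}(X)$, which makes $A$ a $\Delta_0$-formula in $\bar x$ and $Z$. The graph of the power set operation is $\DP$, so $j(Z)=\mathcal P^{3k}(j(X))$. Now apply $(*)$.

Finally, in both theories a $\Pi^0_1$-sentence is equivalent to one of the form $\forall x\,\delta(x)$ with $\delta$ in $\Delta_0$. If such a sentence is realized, then it is true, by Lemma \ref{rbounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theory (i) is contained in theory (ii). The $\Pi^0_1$-theorems of (ii) are theorems of (iii), by Theorem \ref{upper}. Those of (iii) are theorems of (i), by Corollary \ref{lower} and Theorem \ref{lowerR}.
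\end{proof}

\section{The strength of critical and Reinhardt sets}

We now return to the theories of \cite{JM}, with their unrestricted elementarity schemata.

\begin{theorem}\label{crit}
$\CZF$ with a critical set proves every $\Pi^0_1$-theorem of $\KPP_j+\Crit$. In particular it proves the consistency of $\ZZ$ with a measurable cardinal, and of $\ZFC$ with the existence of $0^\sharp$. It is interpretable in $\ZFC$ with a measurable cardinal.
\end{theorem}

\begin{proof}
The first claim follows from Corollary \ref{lower}. For the second, argue in $\KPP_j+\Crit$. By $\DP(j)$-Separation,
\[\mathcal U:=\{X\subseteq\kappa\mid\kappa\in j(X)\}\]
is a set. By the usual calculation it is a normal $\kappa$-complete non-principal ultrafilter on $\kappa$. Thus $V_{\kappa+\omega}$ is a model of $\ZZ$ in which $\kappa$ is measurable. By Lemma \ref{inacc}, $V_\kappa$ is a model of $\ZF$.

Rowbottom's argument produces its homogeneous sets canonically from $\mathcal U$, so it needs no choice. It gives a set in $\mathcal U$ of indiscernibles for $L_\kappa$. Collapse the Skolem hull of the first $\omega_1$ of them. This yields a limit ordinal $\delta<\kappa$ and an uncountable set $H$ of indiscernibles for $L_\delta$. Then $L_\kappa[H]$ satisfies $\ZFC$, and by Silver's theorem it satisfies that $0^\sharp$ exists (see \cite{Ka}).

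For the last claim, interpret $j$ and $M$ by the ultrapower embedding and its target, and $K$ by $V_\kappa$.
\end{proof}

\begin{theorem}\label{rein}
$\CZF$ with a Reinhardt set proves every $\Pi^0_1$-theorem of $\KPP_j+\ReP$. In particular it proves the consistency of $\ZZ$ together with the following statement: there is a $\lambda$ such that, for every $n\in\omega$, the set $V_{\lambda+n}$ exists and has a non-trivial elementary embedding into itself. It is interpretable in $\ZF$ with a Reinhardt cardinal.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{lowerR}. In $\KPP_j+\ReP$ the sequence $\langle j^n(\kappa)\mid n\in\omega\rangle$ exists by $\Sigma$-recursion. The embedding shifts this sequence, so its supremum $\lambda$ is fixed. The recursion defining the $V_\alpha$ is $\DP$, and hence $j(V_{\lambda+n})=V_{\lambda+n}$. The restriction of $j$ to $V_{\lambda+n}$ is a set, and it moves $\kappa$. It is elementary, because $j$ preserves the satisfaction relation of a set structure and fixes the codes of formulae. So $V_{\lambda+\omega}$ is the required model. For the last claim, interpret $K$ by $V_\kappa$.
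\end{proof}

\begin{remark}
Already for $n=2$ such embeddings contradict the axiom of choice, by Kunen's theorem. Schlutzenberg \cite{Sc} proved the case $n=2$ consistent with $\ZF$ relative to $I_0$, and asked whether any large cardinal compatible with choice lies beyond the case $n=3$. Goldberg \cite{Go} showed that over $\ZF+\mathbf{DC}$ the case $n=3$ implies the consistency of $\ZFC+I_0$. We have not obtained $\mathbf{DC}$ in our stages, so we do not claim that last consequence.
\end{remark}

\begin{remark}\label{open}
Theorem \ref{main} is exact for bounded elementarity. With the unrestricted schema, Theorems \ref{crit} and \ref{rein} identify the large cardinal involved, but leave the ambient classical theory somewhere between $\KPP_j$ and $\ZF$. The argument of Section 4 does not close this gap. A realizer of $\exists y\,A(j(x),y)\to\exists y\,A(x,y)$ would have to convert a witness outside the range of $j$ into a witness for $x$, uniformly in $x$. For bounded $A$ a search does this, but for general $A$ we know of no such procedure. Whether the unrestricted schema adds strength remains open.
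\end{remark}

\begin{thebibliography}{99}
\bibitem{AR} P. Aczel, M. Rathjen, \emph{Notes on constructive set theory}, Report 40, Institut Mittag-Leffler, 2001.
\bibitem{Av} J. Avigad, Interpreting classical theories in constructive ones, \emph{J. Symbolic Logic} 65 (2000).
\bibitem{Ba} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.
\bibitem{Bu} W. Buchholz, The $\Omega_{\mu+1}$-rule, in: \emph{Iterated Inductive Definitions and Subsystems of Analysis}, Lecture Notes in Mathematics 897, Springer, 1981.
\bibitem{CR} J. Cook, M. Rathjen, Ordinal analysis of intuitionistic power and exponentiation Kripke Platek set theory, in: \emph{Advances in Proof Theory}, Birkh\"auser, 2016.
\bibitem{Co} P. Corazza, The spectrum of elementary embeddings $j:V\to V$, \emph{Ann. Pure Appl. Logic} 139 (2006).
\bibitem{Fr} H. Friedman, The consistency of classical set theory relative to a set theory with intuitionistic logic, \emph{J. Symbolic Logic} 38 (1973).
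\bibitem{FS} H. Friedman, A. \v S\v cedrov, Large sets in intuitionistic set theory, \emph{Ann. Pure Appl. Logic} 27 (1984).
\bibitem{Go} G. Goldberg, Even ordinals and the Kunen inconsistency, arXiv:2006.01084.
\bibitem{Je21} H. Jeon, How strong is a Reinhardt set over extensions of CZF?, arXiv:2101.07455.
\bibitem{Je24} H. Jeon, On a cofinal Reinhardt embedding without Powerset, arXiv:2406.10698.
\bibitem{JM} H. Jeon, R. Matthews, Very large set axioms over constructive set theories, \emph{Bull. Symbolic Logic} 30 (2024); arXiv:2204.05831.
\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, 2nd edition, Springer, 2003.
\bibitem{RaCC} M. Rathjen, Constructive Zermelo-Fraenkel set theory, power set, and the calculus of constructions, in: \emph{Epistemology versus Ontology}, Springer, 2012, 313--349.
\bibitem{RaEP} M. Rathjen, From the weak to the strong existence property, \emph{Ann. Pure Appl. Logic} 163 (2012), 1400--1418.
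\bibitem{RaRel} M. Rathjen, Relativized ordinal analysis: the case of Power Kripke-Platek set theory, \emph{Ann. Pure Appl. Logic} 165 (2014).
\bibitem{SZ} K. Sato, R. Zumbrunnen, A new model construction by making a detour via intuitionistic theories I, \emph{Ann. Pure Appl. Logic} 166 (2015).
\bibitem{Sc} F. Schlutzenberg, On the consistency of ZF with an elementary embedding from $V_{\lambda+2}$ into $V_{\lambda+2}$, arXiv:2006.01077.
\bibitem{Zi} A. Ziegler, \emph{Large sets in constructive set theory}, PhD thesis, University of Leeds, 2014.
\end{thebibliography}

\end{document}
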